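# Generic singularities of Lagrangian mean curvature flow in $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ma showed that finitely many perturbations of a Lagrangian mean curvature flow of tori remove compact type I singularities of bounded area. We show that one perturbation of the initial surface removes all compact singularity models, in every genus, with no area bound and no type I hypothesis. We then treat noncompact models. For generic initial data, a nonflat type I blow-up that is unique up to rotation is the round cylinder. We also show that Lagrangian self-shrinking tori never have branch points.

## 1. Introduction

Let $S$ be a closed connected oriented surface. Let $\mathcal I$ be the space of Lagrangian immersions $F:S\to\mathbb C^2$ with the $C^\infty$ topology; it is a Baire space. Each $F\in\mathcal I$ has a Lagrangian mean curvature flow $\partial_tF_t=H$ on a maximal interval $[0,T)$. The flow is of *type I* if $(T-t)|A|^2$ is bounded. A *shrinker* is an immersion $X$ with $H=-X^\perp/2$.

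### Known results

Given a torus $F$ and a number $\Lambda$, Chen and Ma [4, Theorem 1.3] construct a piecewise Lagrangian flow whose last singularity is not a type I singularity modelled on a compact shrinker of area at most $\Lambda$. Their bound on the number of perturbations depends on $\Lambda$. In higher genus they also need a curvature bound on the model [4, Theorem 5.1]. I know of no later result that removes these bounds or treats noncompact type I models.

Instability of individual shrinkers is studied in [13, 17, 22, 24]. Székelyhidi [21] studies generic neck pinches of graded flows, which are of type II. For hypersurfaces there is a generic theory [8, 9, 20]. It relies on the avoidance principle or on positivity of the first Jacobi eigenfunction, and neither is available here.

### New results

**Theorem A.** *There is an open dense set $\mathcal O\subset\mathcal I$ such that, for $F\in\mathcal O$,*
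$$\operatorname{diam}F_t(S)/\sqrt{T-t}\to\infty\qquad(t\to T).$$
*Hence no singularity of the flow, of type I or II, has a compact tangent flow.*

**Corollary.** *Theorems 1.3 and 5.1 of [4] hold with at most one perturbation, and with no bound on the area or curvature of the compact model.*

For a type I flow, $F_T=\lim_{t\to T}F_t$ exists. A *blow-up at $p\in S$* is a pointed smooth limit, based at $p$, of $r_i^{-1}(F_{T-r_i^2}-F_T(p))$ with $r_i\to0$. It is a complete connected shrinker [16]. We call the blow-up at $p$ *unique* if all blow-ups at $p$ agree up to $U(2)$ and reparametrization.

**Theorem B.** *There is a residual set $\mathcal G\subset\mathcal I$ with the following property. Suppose $F\in\mathcal G$ and its flow is of type I.*

1. *Every blow-up is noncompact and has genus zero.*
2. *If the blow-up at $p$ is unique, it is a plane or the round cylinder $S^1(\sqrt2)\times\mathbb R$, covered once.*
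3. *If the blow-up is unique at every point, then $S$ is a torus, the blow-up at every point is the round cylinder, and the area tends to zero as $t\to T$.*

Thus in genus other than one, a generic flow has a type II singularity or a nonunique blow-up. The tori $S^1(a)\times S^1(b)$ with $a\ne b$ behave as in (3).

I have not removed the uniqueness hypothesis in (2) and (3). Uniqueness of tangent flows is conjectured in general, and I know of no counterexample. Theorem A and part (1) do not use it.

Chen and Ma note that it is unknown whether a Lagrangian self-shrinking torus can have branch points. They exclude branch points, and prove curvature estimates, for area at most $32\pi+\epsilon_0$ [4, Theorem 1.2].

**Theorem C.** *Every branched conformal Lagrangian self-shrinking torus in $\mathbb C^2$ is immersed and has nowhere vanishing mean curvature. For every $\Lambda$, those of area at most $\Lambda$ satisfy $|A|\le C(\Lambda)$.*

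Theorem B is proved as follows. A generic Liouville class forces blow-ups to have genus zero. Cheng's nodal argument [6] then shows that every blow-up other than the plane and the round cylinder has a Hamiltonian mode that grows *faster than translations*. A three-annulus argument in the style of Simon [19] turns this growth into a Hölder estimate with exponent greater than one. That estimate shows that the bad parameters in a suitable family have measure zero.

### Conventions

Let $\lambda=\langle JF,dF\rangle$ be the Liouville form and $\theta$ the Lagrangian angle, so that $H=J\nabla\theta$. Write $\operatorname{Ent}$ for the Colding–Minicozzi entropy.

Every closed 1-form $\alpha$ comes from a Lagrangian variation with normal velocity $J\alpha^\sharp$ [4, Lemma 2.1]. This variation fixes $[d\theta]$ and changes $[\lambda]$ at the rate $-2[\alpha]$. In particular we have the well-known law (see [15])
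$$[\lambda_t]=[\lambda_0]-2t[d\theta].\tag{1}$$

## 2. Proofs of Theorems A and C

**Proof of Theorem A.** Put $c(F)=\int_S\lambda\wedge d\theta$ and
$$\mathcal O=\{F:c(F)\ne0\}\cup\{F:[d\theta]=0\}.$$
This set is open. If $[d\theta]\neq0$, Poincaré duality gives a closed $\alpha$ with $\int\alpha\wedge d\theta\ne0$, and the corresponding variation changes $c$. So $\mathcal O$ is dense.

Suppose $c=c(F)\neq0$. The number $c$ is invariant under translations and, by (1), under the flow. Hence $|c|\le\int|F_t-y||H|\,d\mu_t$ for all $y$ and $t$, and
$$\frac d{dt}\int|F_t-y|^2d\mu_t=-\int\big(4+|F_t-y|^2|H|^2\big)d\mu_t\le-4|c|.$$
Therefore $\int|F_t-y|^2d\mu_t\ge4|c|(T-t)$.

Take $y\in F_t(S)$ and let $D=\operatorname{diam}F_t(S)$. Monotonicity of entropy bounds the area by $\pi e\operatorname{Ent}(F)D^2$. Thus
$$D^4\ge\frac{4|c|\,(T-t)}{\pi e\operatorname{Ent}(F)},$$
which proves the claim in this case.

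Now suppose $[d\theta]=0$ and $\operatorname{diam}F_{t_i}(S)\le R\sqrt{T-t_i}$ with $t_i\to T$. The convex hulls of the $F_t(S)$ are nested, so they shrink to a point $y$. Let $k$ be Huisken's kernel centred at $(y,T)$. As in the work of M.-T. Wang and Neves, the equation $(\partial_t-\Delta)\theta^2=-2|H|^2$ and the weighted monotonicity formula give
$$\int_0^T\!\!\int|H|^2k\,d\mu_t\,dt<\infty.$$
But $\int|H|^2d\mu_t\ge16\pi$, so each interval $[t_i,(t_i+T)/2]$ contributes at least $2e^{-R^2/2}$. This is a contradiction.

Finally, $S$ is connected, and the supports of rescaled flows converge locally in the Hausdorff sense. A nonempty compact tangent flow would therefore bound the rescaled diameter along a sequence. ∎

**Proof of the Corollary.** If the flow has no compact type I model, do nothing. Otherwise $S$ has positive genus. Perform the first perturbation in the proof of [4, Theorem 1.3], with $\delta/2$ in place of $\delta$. That step uses only the instability theorem of [17], which holds in every positive genus.

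Replace the resulting immersion by a nearby element of $\mathcal O$, dilated to restore the area. The set $\mathcal O$ is dilation invariant, and entropy is upper semicontinuous on $\mathcal I$. So the conditions of [4, Definition 5.1] persist, and the Maslov class is unchanged. Now apply Theorem A. ∎

**Proof of Theorem C.** The map $F$ is smooth across its branch points, so $\lambda$ is a smooth closed form. It vanishes at each branch point. Elsewhere
$$\operatorname{div}(JF)^\top=\langle JF,H\rangle=\tfrac12\langle JF,F^\top\rangle.$$
By conformal invariance and continuity, $d(e^{-|F|^2/4}*\lambda)=0$ everywhere.

If $\lambda\equiv0$, then $F^\perp=0$, so $F$ is harmonic and hence constant. Thus $\lambda\not\equiv0$. Its local primitives solve a scalar elliptic equation without zeroth order term. By the Hartman–Wintner theorem, the zeros of $\lambda$ are isolated and have negative index. By Poincaré–Hopf, there are none on a torus.

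So $F$ is immersed and $|H|=|\lambda|/2>0$. The branched tori of area at most $\Lambda$ form a smoothly compact family [4, Theorem 3.1]. Every limit is now an immersion, which gives the curvature bound. ∎

## 3. Type I blow-ups

### Setting

For $m\in\mathbb N$, let $\mathcal T_m$ be the set of $F\in\mathcal I$ with $\operatorname{Ent}(F)\le m$ and $|A|^2\le m/(T-t)$ on $[0,T)$. Write $F[s]=F_{T+s}$ and $C_0=2\sqrt{2m}$. Then
$$|F[s]-F[0]|\le C_0\sqrt{-s}.\tag{2}$$

The set $\mathcal T_m$ is closed, and $T$ and $F_T$ depend continuously on $F\in\mathcal T_m$. Indeed, suppose $F_i\to F$ and $T_i\to T^*$. Continuous dependence gives $T^*\ge T$ and $|A|^2\le m/(T^*-t)$ on $[0,T)$. Since $|A|$ blows up at $T$, we get $T^*=T$. Continuity of $F_T$ then follows from (2).

Given $q\in S$, put $y=F_T(q)$. The surface *at scale $r$* is $r^{-1}(F[-r^2]-y)$, and $d_r$ is its intrinsic distance. We always take $r^2\le T/2$, so all derivatives of $A$ are bounded at scale $r$ in terms of $m$. Any sequence of such pointed rescaled flows subconverges smoothly to a complete, connected, properly immersed flow (see [3]).

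Let $\mathcal S_m$ be the class of complete connected oriented Lagrangian shrinkers $X:\Sigma\to\mathbb C^2$ with $|A|^2\le m$ and entropy at most $m$. It is sequentially compact. Its members are proper and satisfy $|X^\perp|\le C_0$, so $|X|$ has no critical value above $C_0$. Hence $\Sigma_R=\{|X|\le R\}$ is compact and connected for $R>C_0$.

For small $\epsilon$, say that $(F,q)$ is *$\epsilon$-close to $\Sigma$ at scale $r$* if there are $U\in U(2)$ and an embedding $\iota:\Sigma_{1/\epsilon}\to S$, with $q$ in its image, such that
$$\|r^{-1}(F[-r^2]\circ\iota-y)-UX\|_{C^2}\le\epsilon.$$
We call $\iota$ a *chart*.

Other sheets of the immersion may pass through $y$. To separate them from the sheet through $q$, define
$$\rho(x)=\inf_c\max_c|F_T-y|,$$
where $c$ runs over paths in $S$ from $q$ to $x$. This function is continuous in $(F,q,x)$. By (2),
$$\rho(z)\le\rho(x)+r\big(d_r(x,z)+2C_0\big).\tag{3}$$
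For a chart at scale $r$ and $C_0+1\le R\le1/\epsilon$, connectedness of $\Sigma_R$ gives
$$\{\rho<(R-C_0-1)r\}\subset\iota(\Sigma_R)\subset\{\rho\le(R+C_0+1)r\}.\tag{4}$$

### Genus

**Lemma 1.** *Let $F\in\mathcal T_m$ and $q\in S$. The class $\sigma=[\lambda_0]-2T[d\theta]$ vanishes on $\{\rho<r\}$ for small $r$. If $[\lambda_0]:H_1(S;\mathbb Z)\to\mathbb R$ is injective, then every blow-up at $q$ has genus zero.*

*Proof.* Put $R=2C_0+2$. Let $h(r)$ be the supremum of $|\sigma(c)|/\operatorname{length}_r(c)$ over loops $c$ in $\{\rho<Rr\}$, with length measured at scale $r$. By (1), $\sigma$ is represented at time $T-r^2$ by
$$\langle J(F-y),dF\rangle-2r^2d\theta.$$
Hence $h(r)\le Cr^2$.

Consider a limit flow $G_s$ at $q$, with $X=G_{-1}$. There is an isotopy $\phi_s$ with $\phi_{-1}=\mathrm{id}$ and $G_s\circ\phi_s=\sqrt{-s}\,X$. We have $|X^\top|^2\ge|X|^2-C_0^2$ and $|\nabla X^\top|\le C(m)$. So the flow of $-X^\top$ carries $\Sigma_{R+C_0+1}$ into $\Sigma_{C_0+1}$ in bounded time, with Lipschitz constant depending only on $m$.

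Fix $\vartheta\in(0,1)$. Compose this map with $\phi_{-\vartheta^2}$ and transfer it to $S$. By compactness, for all sufficiently small $r$, each loop in $\{\rho<Rr\}$ is homotopic to a loop in $\{\rho<R\vartheta r\}$ whose rescaled length is at most $C'(m)$ times as large. Thus $h(r)\le C'h(\vartheta r)$.

The constant $C'$ does not depend on $\vartheta$. Choose $C'\vartheta^2<1$ and iterate. This gives $h(r)=0$.

On the image of $H_1(\{\rho<r\})$ in $H_1(S)$ we now have $[\lambda_0]=2T[d\theta]$, which takes values in $4\pi T\mathbb Z$. If $[\lambda_0]$ is injective, this image is cyclic. Any two loops in $\{\rho<r\}$ then have intersection number zero. Compact subsets of a blow-up embed in this set, so the blow-up has genus zero. ∎

### Spectrum

On $\Sigma\in\mathcal S_m$, use the measure $e^{-|X|^2/4}d\mu$ and the operators
$$\mathcal L=\Delta-\tfrac12\nabla_{X^\top},\qquad L=\Delta^\perp-\tfrac12\nabla^\perp_{X^\top}+\langle\cdot,A_{ij}\rangle A_{ij}+\tfrac12 .$$
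They act on functions and on normal fields respectively. Both are self-adjoint with discrete spectrum. This follows from properness, boundedness of $A$, and the standard inequality $\||X|u\|_{L^2}\le C\|u\|_{H^1}$.

The operator $L$ is the linearization of $\Phi(X)=H+X^\perp/2$. For $e\in\mathbb C^2$ and functions $u$, one has [9, 17]
$$\mathcal L\langle X,e\rangle=-\tfrac12\langle X,e\rangle,\quad Le^\perp=\tfrac12e^\perp,\quad LH=H,\quad L(J\nabla u)=J\nabla(\mathcal Lu+u).\tag{5}$$
Also $\mathcal L\theta=0$, so $H$ is orthogonal to the fields $J\nabla u$. Let $\kappa(\Sigma)\le\frac12$ be the first positive eigenvalue of $-\mathcal L$.

**Lemma 2.** *If $\Sigma\in\mathcal S_m$ has genus zero and $\kappa(\Sigma)=\frac12$, then it is a plane or the round cylinder covered once.*

*Proof.* Fix $x\in\Sigma$. Choose $e\neq0$ so that $u=\langle X,e\rangle$ and $\nabla u$ vanish at $x$. This is possible because these are three linear conditions on $\mathbb R^4$.

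Suppose $u\not\equiv0$. By Courant's theorem, the sets $\{u>0\}$ and $\{u<0\}$ are connected. Near $x$, the function $u$ alternates in sign on at least four sectors [6]. We therefore obtain loops in $\{u>0\}\cup\{x\}$ and $\{u<0\}\cup\{x\}$ that cross exactly once. This is impossible in genus zero.

So $u\equiv0$. Then $e$ is everywhere normal, $Je$ is everywhere tangent, and $\Sigma=\Gamma\times\mathbb R$ for a proper shrinking plane curve $\Gamma$. By Abresch–Langer [1], $\Gamma$ is a line or a closed curve with monotone polar angle, and it is the round circle if it winds once. If it winds $k$ times, its coordinate functions have $2k$ nodal domains. Courant's theorem gives $k=1$. ∎

## 4. The difference of two flows

### A truncated distance

Let $F,F'\in\mathcal T_m$, each with its own singular time shifted to $s=0$. Suppose that at $s_0=-r_0^2$ there is a smooth map $\psi_{s_0}:S\to S$ for which
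$$V=F'[s]\circ\psi_s-F[s]$$
is normal to $F[s]$ and small. Put $v=|V|/\sqrt{-s}+|\nabla^\perp V|$.

Fix a small $\epsilon_0=\epsilon_0(m)$. For each $x$, the implicit function theorem continues $\psi_s(x)$ uniquely in $s$ for as long as $v(x,s)<\epsilon_0$. From the first time this fails, set $v(x,s)=\epsilon_0$.

The graph is thus defined and smooth on the open set $\{v<\epsilon_0\}$. On this set, the curvature bounds give scale-invariant bounds for all derivatives of $V$ and $\psi$. The normal graph equation has the form
$$\nabla_s^\perp V=\tilde g^{ij}(V,\nabla V)\nabla_i^\perp\nabla_j^\perp V+B(V,\nabla V),\qquad \tilde g(0,0)=g,\quad B(0,0)=0.\tag{6}$$
The coefficients also depend smoothly on $(x,s)$, with scale-invariant bounds. Regarding (6) as a linear homogeneous system gives interior estimates for all derivatives of $V$ in terms of $\sup|V|$.

For solutions of the linearization of (6), define $v$ by the same formula, without truncation.

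**Lemma 3.** *There is $C_1=C_1(m)$ such that, for $r\le r_0$ and $-r^2\le s\le-r^2/4$,*
$$v(x,s)\le C_1\sup_z e^{-d_r(x,z)}v(z,-r^2).$$
*The same estimate holds for solutions of the linearized equation.*

*Proof.* Scale so that $r=1$. We first claim that there are $R$ and $\epsilon_1<\epsilon_0$, depending only on $m$, with this property: if $v(\cdot,-1)\le\epsilon_1$ on $B_R(z)$, then the graph is defined at $z$ up to time $-1/4$.

If not, take counterexamples with $R\to\infty$ and $\epsilon_1\to0$. Pass to limits $G,G'$ based at $z$ and $\psi_{-1}(z)$. The maps $\psi_{-1}$ converge to a local isometry $\psi$ with $G'_{-1}\circ\psi=G_{-1}$. Complete mean curvature flows with bounded second fundamental form are determined by their initial data [5]. So $G'_s\circ\psi=G_s$, and the graphs persist with $v\to0$. This contradiction proves the claim.

Let $\beta>0$ be an upper bound for the supremum in the lemma. Since $v\le\epsilon_0$, we may assume that $D=\log(\epsilon_1/\beta)-R\ge2$. By the claim, the graph is defined on $\overline B_D(x)\times[-1,-\frac14]$. There, (6) and the derivative bounds give
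$$|(\nabla_s-\Delta)V|\le C(|V|+|\nabla V|),\qquad |(\nabla_s-\Delta)\nabla V|\le C(|V|+|\nabla V|+|\nabla^2V|).$$
Hence $w=|V|^2+|\nabla V|^2$ satisfies $(\partial_s-\Delta)w\le Cw$.

Let $\tilde d$ be a smoothing of $d_1(x,\cdot)$ with bounded error, gradient and Hessian. For large $C'=C'(m)$, the function $C'\beta^2e^{C'(s+1)+2\tilde d}$ is a supersolution. It dominates $w$ initially. It also dominates $w$ on $\partial B_D(x)$, because $\beta e^D=\epsilon_1e^{-R}$. The maximum principle gives the estimate.

In the linear case, use the same barrier on all of $S$. ∎

Let $\rho$ belong to $(F,q)$, and set
$$r_j=2^{-j}r_0,\qquad N_j=\sup_S\,(1+\rho/r_j)^{-K}v(\cdot,-r_j^2),$$
where $K$ is fixed so that $C_1(2/3)^K\le\frac14$. By Lemma 3 and (3), for $-r_j^2\le s\le-r_{j+1}^2$,
$$v(\cdot,s)\le C_1N_j\sup_{d\ge0}e^{-d}(1+2C_0+\rho/r_j+d)^K\le CN_j(1+\rho/r_j)^K.\tag{7}$$
When $\rho/r_j$ is large, the supremum is attained at $d=0$, and $1+2C_0+\rho/r_j\le\frac23(1+\rho/r_{j+1})$. So there are $C_2\ge1$ and $R_1$, depending only on $m$, such that
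$$N_{j+1}\le C_2N_j,\qquad N_{j+1}\le\tfrac14N_j+\sup_{\rho\le R_1r_{j+1}}v(\cdot,-r_{j+1}^2).\tag{8}$$
These estimates also hold in the linear case.

### Growth near an unstable shrinker

For the rest of this section, fix $\Sigma\in\mathcal S_m$ with $\kappa=\kappa(\Sigma)<\frac12$. Choose
$$1<\gamma<2-2\kappa,\qquad\gamma/2\notin\operatorname{spec}L.$$
Put $b_j=2^{-\gamma j}N_j$. Call $j$ a *record* if $b_j=\max_{i\le j}b_i>0$. At a record, $N_i\le N_j$ for all $i\le j$. Put $\eta_n=n^{-2}C_2^{-n}$.

**Lemma 4.** *There is $C_3=C_3(m,\Sigma)$ such that the following holds for all large $n$. Suppose that $(F,q)$ and $(F',q')$ are $\eta_n$-close to $\Sigma$ at all scales $r\le r_0$, and that $d'_{r_0}(\psi_{s_0}(q),q')\le1$. Let $y=F[0](q)$ and $y'=F'[0](q')$.*

*(a) Suppose $j\ge1$, $N_i\le1/n$ for all $i\le j$, and $|y-y'|\le r_j$. Then $y$ lies within $C_3r_j/n$ of a line through $y'$ that depends only on $(F',q',j)$.*

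*(b) If $j\ge n$ is a record and $N_i\le1/n$ for all $i\le j+n$, then there is a record in $(j,j+n]$.*

*(c) If $j\ge n$ is a record and $C_2^{-n}/n\le N_j\le1/n$, then $|y-y'|>r_j$.*

*Proof.* **(a)** We first show that the graph follows the sheet through $q'$. By (7), $\psi_s(q)$ is defined down to scale $r_j$. We claim that
$$d'_{r_i}(\psi_{-r_i^2}(q),q')\le B_0:=2\operatorname{diam}\Sigma_{C_0+3}+1\qquad(i\le j),$$
where the diameter is intrinsic. This holds for $i=0$.

If it holds for $i-1$, the derivative bounds give the bound $C(B_0+1)$ at scale $r_i$. For large $n$, the point $\psi(q)$ therefore lies in the chart $\iota'$ of $(F',q')$ at that scale. Its image is within $(C_0+\epsilon_0+1)r_i$ of $y'$. So it lies in $\iota'(\Sigma_{C_0+3})$, as does $q'$. This proves the claim.

Let $P=\{e:e^\perp\equiv0\text{ on }\Sigma\}$. Since $\Sigma$ is not a plane, $\dim P\le1$. Choose $R$ so that $\sup_{\Sigma_R}|e^\perp|$ is a norm on the orthogonal complement of $P$.

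Work at scale $r_j$, with origin $y$. Write the two surfaces as $G$ and $G+V$. Let $\iota'$ and $U'$ be the chart and rotation for $(F',q')$, and let $\zeta$ be the component of $(y'-y)/r_j$ orthogonal to $U'P$.

Take a large fixed intrinsic ball about $q$. On it, (7) and interior estimates give $\|V\|_{C^2}\le CN_{j-1}$, and $\psi$ is nearly a local isometry. By the claim, the image of this ball contains $\iota'(\Sigma_R)$ and lies in the chart. Closeness to $\Sigma$ gives, on this ball,
$$\Phi(G)=O(\eta_n),\qquad\Phi(G+V)=\tfrac12\zeta^\perp+O(\eta_n),\tag{9}$$
where $\perp$ refers to $G+V$. Subtracting, we obtain
$$|\zeta|\le C(N_{j-1}+\eta_n).\tag{10}$$
This proves (a).

**A common limit for (b) and (c).** Suppose either statement fails along a sequence $n\to\infty$. Rescale by $r_j$, rotate, and pass to a subsequence. The flows $F$ converge to the self-similar flow of $\Sigma$.

Since $j\ge n$ is a record, $N_{j+i}\le2^{\gamma i}N_j$ for $-n\le i\le0$. Also $N_j\to0$. By (7) and interior estimates, the rescaled fields $V/N_j$ converge smoothly on compact sets, for $s<-\frac14$, to a solution of the linearized flow.

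Divide this solution by $\sqrt{-s}$, pull it back by the isotopy $\phi_s$ from Lemma 1, and put $\tau=-\log(-s)$. We get a field $\widetilde V$ on $\Sigma$ with $\partial_\tau\widetilde V=L\widetilde V$. By (4) and (7),
$$|\widetilde V|+|\nabla\widetilde V|\le Ce^{\gamma\tau/2}(1+|X|)^K\qquad(\tau\le0).\tag{11}$$
Since $N_{j-1}\le N_j$, the second inequality in (8) gives $\sup_{\rho\le R_1r_j}v(\cdot,-r_j^2)\ge\frac34N_j$. By (4), it follows that $\widetilde V(0)\ne0$.

By (11), $\widetilde V(\tau)$ lies in the Gaussian space $H^1$. Its coefficient along an eigenfield of $L$ with eigenvalue $\mu_k$ is therefore $c_ke^{\mu_k\tau}$. Letting $\tau\to-\infty$ in (11) shows that
$$c_k=0\quad\text{unless }\mu_k>\gamma/2.\tag{12}$$

**(b)** If there is no further record, then $N_{j+i}\le2^{\gamma i}N_j$ for $0\le i\le n$ as well. The limit then exists, and satisfies (11), for all $\tau$. Letting $\tau\to+\infty$ shows that the remaining $c_k$ vanish. This is a contradiction.

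**(c)** Here $|y-y'|\le r_j$ and $\eta_n/N_j\to0$. By (10), we may assume $\zeta/N_j\to e$. The equations (9) hold on every fixed ball. Dividing their difference by $N_j$ gives $L\widetilde V(0)=\frac12e^\perp$.

By (5), $e^\perp$ is orthogonal to every eigenfield with $\mu_k>\gamma/2>\frac12$. Hence $c_k=0$ for these $k$. Together with (12), this gives $\widetilde V(0)=0$, a contradiction. ∎

### Starting the growth

Let $F^a$ be a family in $\mathcal I$ with $F^0=F$ and normal velocity $J\nabla u_0$ at $a=0$. Then
$$(\partial_aF^a_t)^\perp\big|_{a=0}=J\nabla u,\qquad\partial_tu=\Delta_{g_t}u,\quad u(0)=u_0.$$
This standard formula holds because $H=J\nabla\theta$ and a normal variation $J\nabla u$ changes $\theta$ by $\Delta u$. The field $H$ also solves the linearized equation, by time translation.

**Lemma 5.** *Given $n$, there are $\ell>n$ and $\epsilon\in(0,\eta_n]$ with the following property. Suppose $(F,p)$ is $\epsilon$-close to $\Sigma$ at all scales $r\le r_0$. Then there is a smooth solution $u$ of the heat equation on $[0,T)$ such that, for every $\xi\in\mathbb R^2\setminus\{0\}$, the field $W=\xi_1J\nabla u+\xi_2H$ satisfies*
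$$b_\ell(W)>C_2^n\,b_0(W).\tag{13}$$

*Proof.* Scale so that $r_0=1$. We first find a solution starting at $s=-1$.

Let $\varphi_1$ be an eigenfunction for $\kappa$, and fix $\varphi\in C_c^\infty(\Sigma)$ not orthogonal to $\varphi_1$. Consider any sequence of pairs as in the statement with $\epsilon\to0$. After passing to a subsequence, transfer $\varphi$ to $S$ by the embeddings that define the convergence. Use it as the value of $u$ at $s=-1$. Then $N_0(W)\le C|\xi|$.

By (7), the fields $W$ converge to a solution $\widetilde W$ of $\partial_\tau\widetilde W=L\widetilde W$. It has polynomial growth and initial value $\xi_1J\nabla\varphi+\xi_2H$. Project it onto the eigenfields $J\nabla\varphi_1$ and $H$, whose eigenvalues are $1-\kappa$ and $1$. This gives
$$\liminf N_\ell(W)\ge c\,\|\widetilde W(2\ell\log2)\|_{L^2}\ge c'|\xi|\,2^{(2-2\kappa)\ell},$$
uniformly for $|\xi|=1$. The constants depend neither on $\ell$ nor on the sequence. Since $\gamma<2-2\kappa$, we can choose $\ell$, and then $\epsilon$, so that (13) holds.

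By (8), condition (13) is open in the $C^2$ norm of $u$ at $s=-1$. It remains to show that solutions starting at $t=0$ have dense values at that time.

Backward uniqueness for the adjoint heat equation [18] shows that their values at any positive time are dense in $L^2$. Approximate the desired smooth function in $L^2$ at a slightly earlier time, and let the heat equation act for the remaining short time. This gives approximation in $C^2$. ∎

## 5. Unstable blow-ups are not generic

**Proposition 6.** *The set of $F\in\mathcal T_m$ having a point with a unique blow-up $\Sigma$ such that $\kappa(\Sigma)<\frac12$ is meagre in $\mathcal I$.*

*Proof.* **Step 1: constants.** Fix $\Sigma\in\mathcal S_m$ with $\kappa(\Sigma)<\frac12$, and fix $\gamma$ as above.

Consider a subset of a ball of radius $r$ in $\mathbb R^4$ that lies within $\delta r$ of a line, where $\delta<1$. It is covered by $C_4/\delta$ balls of radius $\delta r$ centred in the subset, with $C_4$ an absolute constant. Fix $\delta$, a negative power of $2$, with $C_4\delta^{\gamma-1}<1$.

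Fix $n$ so that Lemma 4 holds and $C_3/n\le\delta$. Take $\ell$ and $\epsilon=\epsilon(\Sigma)$ from Lemma 5.

For $r_0>0$, consider the pairs in $\mathcal T_m\times S$ with $T\ge2r_0^2$ that are $\epsilon/2$-close to $\Sigma$ at all scales $r\le r_0$. Let $Z=Z(\Sigma,r_0)$ be the closure of this set. By continuity of $T$, $F_T$ and the flow, members of $Z$ are $\epsilon$-close at all these scales. We will show that $Z$ has meagre projection to $\mathcal I$.

**Step 2: a Hölder estimate.** Fix $(F,p)\in Z$. Take $u$ from Lemma 5, and a smooth family $F^a\in\mathcal I$ with $F^0=F$ and initial velocity $J\nabla u(0)$. For a small $a_0>0$ and a small neighbourhood $O$ of $p$, put
$$Y=\{(a,q):|a|\le a_0,\ q\in\overline O,\ (F^a,q)\in Z\}.$$

Let $(a,q),(a',q')\in Y$ have singular times $T,T'$ and limit points $y,y'$. Suppose $a\ne a'$, and put $\xi=(a'-a,T'-T)$. Flows depend smoothly on their initial data and on time. So for $-r_0^2\le s\le-r_\ell^2$, the surface $F^{a'}[s]$ is a global normal graph over $F^a[s]$, with
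$$V=\xi_1J\nabla u+\xi_2H+o(|\xi|)\quad\text{in }C^1.$$
The error is uniform as $a_0\to0$.

Shrink $a_0$ and $O$. By (13) and continuity of $\rho$, all such pairs then satisfy the hypotheses of Lemma 4, together with
$$b_\ell>C_2^nb_0\ge\max_{i\le n}b_i,\qquad b_\ell\ge c|a-a'|,\qquad N_i\le1/n\quad(i\le\ell).$$
So there is a record $j\in(n,\ell]$ with $b_j\ge c|a-a'|$. This record and all later ones satisfy $N_j\ge c\,2^{\gamma j}|a-a'|$. There is therefore a last record $j_*$ with $N_{j_*}\le1/n$.

By Lemma 4(b), $N_i>1/n$ for some $i\in(j_*,j_*+n]$. Then (8) gives $N_{j_*}\ge C_2^{-n}/n$, and Lemma 4(c) gives $|y-y'|>r_{j_*}$. Hence
$$|a-a'|\le C\,2^{-\gamma j_*}\le C'|y-y'|^\gamma.\tag{14}$$

Moreover, if $j\ge1$ and $|y-y'|\le r_j$, then $j<j_*$, so Lemma 4(a) applies. It also applies when $a=a'$, since then $V=0$.

**Step 3: covering.** Let $E=\{F^a[0](q):(a,q)\in Y\}$. By Step 2, for each $y'\in E$ and $j\ge1$, the set $E\cap\overline B_{r_j}(y')$ lies within $\delta r_j$ of a line.

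By induction, $E$ is covered by $C(C_4/\delta)^i$ balls of radius $\delta^ir_1$. By (14), the parameters $a$ occurring in $Y$ are covered by intervals of total length at most $C(C_4\delta^{\gamma-1})^i$. This tends to zero, so these parameters form a null set.

We may take $O$ from a fixed countable base of $S$. Let $P_O$ be the projection of $Z\cap(\mathcal I\times\overline O)$ to $\mathcal I$. It is closed because $\overline O$ is compact. We have shown that $F\in\partial P_O$. The projection of $Z$ therefore lies in $\bigcup_O\partial P_O$, which is meagre.

**Step 4: countably many models suffice.** For each $k$, consider the shrinkers in $\mathcal S_m$ with $\kappa<\frac12$ and $\epsilon(\Sigma)\ge1/k$. By sequential compactness of $\mathcal S_m$, they have a finite subset such that each of them is $\frac1{4k}$-close to a member of that subset. Closeness of shrinkers is defined by charts, as before.

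Suppose the unique blow-up at $p$ is one of these shrinkers, and let $\Sigma$ be the corresponding member of the finite subset. Then $(F,p)$ is $\frac1{2k}$-close to $\Sigma$ at all small scales. So $(F,p)\in Z(\Sigma,r_0)$ for some rational $r_0$. Only countably many sets $Z$ are needed. ∎

## 6. Proof of Theorem B

For each nonzero $c\in H_1(S;\mathbb Z)$, the condition $\int_c\lambda\neq0$ is open and dense in $\mathcal I$. Intersect all these sets with $\mathcal O$, and remove the meagre sets of Proposition 6 for all $m$. Call the result $\mathcal G$. It is residual.

Every type I flow belongs to some $\mathcal T_m$. Part (1) follows from Theorem A and Lemma 1. Part (2) follows from part (1), Proposition 6 and Lemma 2.

For part (3) we use two theorems of Colding and Minicozzi [10], both valid in any codimension:

* A complete shrinker of finite entropy that is sufficiently close to the round cylinder on a sufficiently large ball is a round cylinder.
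* An ancient flow with a multiplicity one round cylinder as a tangent flow at $-\infty$ is a flow of hypersurfaces in an affine subspace.

By (2), every point is planar or cylindrical. We show that both conditions are open.

**Localization.** Fix $p$, with its function $\rho$ and limit point $y$, and let $r_0$ be small. Suppose $0<\rho(x)<r_0$, and put $r=\rho(x)/(2C_0+4)$. By (4), $x$ lies in the chart at scale $r$. If $|F_T(x)-y|\le r$, then $x\in\iota(\Sigma_{C_0+2})$, and (4) gives $\rho(x)\le(2C_0+3)r$. This is false. Thus
$$\rho\le(2C_0+4)|F_T-y|\quad\text{on }\{\rho<r_0\}.$$

The flow restricted to $\{\rho<r_0\}$ is proper near $(y,T)$. By this inequality and (4), its tangent flows there consist of the blow-up at $p$ alone, with multiplicity one.

If $p$ is planar, White's regularity theorem [23] now bounds the curvature near $p$ up to time $T$. So the planar points form an open set.

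**Cylindrical points.** Let $p$ be cylindrical. Fix a small $\epsilon$, and take $r_0$ so that $(F,p)$ is $\epsilon/2$-close to the cylinder at all scales $r\le r_0$. We claim that every $q$ near $p$ is $\epsilon$-close at all these scales.

Otherwise there are $q_i\to p$ for which this fails. Let $\varrho_i$ be the supremum of the scales at which it fails. Then $\varrho_i\to0$. Rescale at $q_i$ by $\varrho_i$ to get an ancient limit $G_s$. It is $2\epsilon$-close to the cylinder at all scales greater than one. Local monotonicity for the restricted flow bounds its entropy by that of the cylinder.

By the first quoted theorem, a pointed blow-down of $G$ is a cylinder. By the entropy bound, this cylinder is the whole tangent flow at $-\infty$. By the second quoted theorem, $G$ lies in a real hyperplane. As in Lemma 2, the Lagrangian condition then gives $G_s=\Gamma_s\times\mathbb R$.

The curves $\Gamma_s$ are closed and embedded, and their blow-down is the circle. They shrink to a round point [14], at some time $s_*$. Equality therefore holds in Huisken's monotonicity formula, and they are round circles. Hence
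$$\int_{\Gamma_s}(\lambda+2s\,d\theta)=4\pi s_*.$$
By (1), the left side is a limit of rescaled periods of $\sigma$ on loops in $\{\rho<r_0\}$. These periods vanish by Lemma 1, so $s_*=0$. By (2), the axis passes through the origin.

Thus $G$ is the standard shrinking cylinder. For large $i$, $(F,q_i)$ is then $\epsilon$-close at all scales in $[\varrho_i/2,2\varrho_i]$. This contradicts the choice of $\varrho_i$ and proves the claim. In particular, points near $p$ are not planar, so they are cylindrical.

**Conclusion.** The curvature is unbounded as $t\to T$, so not every point is planar. Since $S$ is connected, every point is cylindrical. By the claim and compactness of $S$,
$$|H|^2\ge\frac1{4(T-t)}$$
on all of $S$ for $t$ near $T$. So $JH$ is a nowhere vanishing tangent field, and $S$ is a torus. Since $\partial_td\mu=-|H|^2d\mu$, the area tends to zero. ∎

For background on entropy and the dynamics of closed singularities, see [7, 11, 12]. For another use of planarity in the classification of shrinkers, see [2].
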